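\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{num}[thm]{}

\def\Tor{\operatorname{Tor}}
\def\cd{\operatorname{cd}}
\def\gr{\operatorname{gr}}
\def\rk{\operatorname{rank}}
\def\op{\oplus}

\title{\bf Bloch--Kato pro-$p$ groups \\ and the Koszul property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pro-$p$ group is Bloch--Kato if all its closed subgroups have quadratic
mod $p$ cohomology. We prove, for every prime $p$, that the cohomology of a
Bloch--Kato group need not be Koszul. In fact every finite dimensional
graded-commutative quadratic algebra vanishing in degree three is a retract
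of the cohomology of a Bloch--Kato group of cohomological dimension at most
two, all of whose proper closed subgroups have Koszul cohomology. Hence
Positselski's Koszulity conjecture is not a formal consequence of the
quadraticity given by the norm residue theorem. The groups are finitely
related and countably generated. Finitely presented examples exist when only
subgroups of bounded index are tested.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field containing a primitive $p$-th root of unity, and let
$G_K(p)$ be the Galois group of its maximal $p$-extension. Following his work
with Vishik \cite{PV}, Positselski conjectured that the algebra
$H^*(G_K(p),\mathbb F_p)$ is Koszul (\cite{Po1}, \cite{Po2}). The conjecture
is known for local and global fields \cite{Po2} and for groups of elementary
type \cite{MPQT}. In the latter case the graded group algebra is Koszul too,
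as predicted by Weigel (\cite{We}, \cite{MPQT}).

The norm residue theorem of Rost and Voevodsky \cite{Vo} shows that
$H^*(G_K(p),\mathbb F_p)$ is quadratic. It applies to all extensions of $K$
as well, so every closed subgroup of $G_K(p)$ has quadratic cohomology. A
pro-$p$ group with this property is called a {\it Bloch--Kato group}
(\cite{BLMS}, \cite{Qu}). This leads to a group-theoretic form of
Positselski's problem: {\it Is the cohomology of every Bloch--Kato group a
Koszul algebra?} For the circle of questions on quadratic and Koszul
cohomology to which this belongs, see \cite{MPQT} and \cite{QSV}. The answer
is affirmative for the analogous graded Lie algebras, where the Bloch--Kato
property is even equivalent to universal Koszulity \cite{Bl}. To our
knowledge, no Bloch--Kato group with non-Koszul cohomology was known.

In this paper we answer the question in the negative. The difficulty is that
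all open subgroups have to be controlled at once. The cup product of a group
given by generators and relators depends only on the quadratic parts of the
relators. In a proper open subgroup, however, commutators of length three or
more can become quadratic. So we prescribe the quadratic parts and choose the
higher terms at random. The cup product of the whole group is then the
prescribed one, while that of each proper open subgroup is so nondegenerate
that it forces Koszulity. Haar-random relators have been used in other
contexts, for example in \cite{BE}. The passage from cup products to
cohomological dimension goes back to Labute \cite{La} and Schmidt \cite{Sc}.

The paper is organized as follows.

Section 1 collects the facts on Koszul algebras and on presentations of
pro-$p$ groups that we use.

In Section 2 we introduce a rank condition on a presentation at an open
subgroup (Definition \ref{def1}). It determines the relation module and makes
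the cohomology of the subgroup Koszul (Propositions \ref{prop1} and
\ref{prop2}).

In Section 3 we show that, over infinitely many generators, almost every
choice of the higher terms satisfies this condition at all proper open
subgroups (Theorem \ref{thm1}).

In Section 4 we deduce the following (Theorem \ref{thm2}).

\medskip
\noindent{\bf Theorem} [Realization]. Let $B=\mathbb F_p\op B^1\op B^2$ be a
finite dimensional graded-commutative quadratic algebra. Then there is a
Bloch--Kato pro-$p$ group $G$ with $\cd G\le2$ such that
$H^*(G,\mathbb F_p)\cong B\op Z$, where $Z$ lies in degree one and is
annihilated by all elements of positive degree. Every proper closed subgroup
of $G$ has Koszul cohomology.
\medskip

In Section 5 we apply this to explicit algebras (Theorems \ref{thm4} and
\ref{thm5}). An algebra $A$ is called $n$-Koszul if
$\Tor^A_{i,j}(\mathbb F_p,\mathbb F_p)=0$ for $i<j\le n$.

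\medskip
\noindent{\bf Theorem} [Failure of Koszulity]. Let $p$ be a prime and
$n\ge3$.
\begin{itemize}
\item[(i)] There is a countably generated, finitely related Bloch--Kato
pro-$p$ group of cohomological dimension two whose cohomology is $n$-Koszul
but not $(n+1)$-Koszul.
\item[(ii)] For every $e_0$ there is a finitely presented pro-$p$ group $G$
of cohomological dimension two all of whose subgroups of index at most $e_0$
have quadratic cohomology, such that $H^*(G,\mathbb F_p)$ is $n$-Koszul but
not $(n+1)$-Koszul and $\gr\mathbb F_p[[G]]$ is not quadratic.
\end{itemize}
\medskip

Two questions are not decided here. We do not know whether a finitely
generated Bloch--Kato group can have non-Koszul cohomology. Nor do we
disprove Positselski's conjecture for fields (see Remark \ref{rem1}). What we
show is that a proof of that conjecture must use more than the quadraticity
of the cohomology of all closed subgroups, already in cohomological dimension
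two.

\section{Preliminaries}

Throughout, $p$ is a prime, $k=\mathbb F_p$, and $H^*(G)$ is the continuous
cohomology of a pro-$p$ group $G$ with coefficients in $k$. Subgroups are
closed and generation is topological. We write $[g,h]=ghg^{-1}h^{-1}$ and
$\Phi(G)=G^p[G,G]$, and $\gamma_s(G)$ is the $s$-th term of the lower central
series. Our general references are \cite{NSW} and \cite{RZ}.

The {\it rank} of a bilinear form is the codimension, possibly infinite, of
its left radical. Restricting a form to a subspace of codimension at most $n$
lowers its rank by at most $2n$.

\begin{num}{\bf Koszul algebras.}\label{koszul}\end{num}
Let $A=k\op A^1\op A^2\op\cdots$ be a graded algebra, whose components may be
infinite dimensional. Let $qA$ be the quotient of the tensor algebra $T(A^1)$
by the ideal generated by the kernel of $A^1\otimes A^1\to A^2$. The algebra
$A$ is {\it quadratic} if $qA\to A$ is an isomorphism. It is {\it
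$n$-Koszul} if $\Tor^A_{i,j}(k,k)=0$ for $i<j\le n$, where $j$ is the
internal degree, and {\it Koszul} if it is $n$-Koszul for all $n$. Koszul
algebras are quadratic. Since $\Tor$ is computed by the bar complex,
$n$-Koszulity passes to retracts and to filtered colimits.

Suppose that $A=T(V)/(R)$ is quadratic with $\dim V<\infty$, and let
$A^!=T(V^*)/(R^\perp)$. We need the following facts.
\begin{itemize}
\item[(a)] $(A^!)^i\cong\Tor^A_{i,i}(k,k)^*$, and $A$ is $n$-Koszul if and
only if $A^!$ is (\cite[Chapters 1 and 2]{PP}).
\item[(b)] Order a basis $v_1,\dots,v_d$ of $V$. Let $\mathcal S$ be the set
of pairs $(a,b)$ such that $v_av_b$ is not a combination in $A$ of
lexicographically smaller monomials. The monomials all of whose consecutive
pairs of indices lie in $\mathcal S$ span $A$. If they form a basis, then $A$
is Koszul (\cite{Pr}, \cite[Chapter 4]{PP}).
\end{itemize}

\begin{num}{\bf Free pro-$p$ groups and cup products.}\end{num}
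By the free pro-$p$ group $F$ on a finite or countable set $X$ we mean the
one in which $X$ converges to $1$. Thus a homomorphism from $F$ to a finite
$p$-group is the same as a map on $X$ which is trivial on all but finitely
many elements. The group $F$ has countably many open subgroups, and all its
subgroups are free pro-$p$.

Let $E$ be a free pro-$p$ group and $\alpha,\beta\in H^1(E)$. Let
$\mathbb U_n$ be the group of upper unitriangular $n\times n$ matrices over
$k$. Choose a homomorphism $\psi:E\to\mathbb U_3$ with superdiagonal
$(\alpha,\beta)$. For $w\in\Phi(E)$ the matrix $\psi(w)$ is central, and we
let $\omega_w(\alpha,\beta)$ be its corner entry. Two choices of $\psi$
differ by a character of $E$, so this entry does not depend on $\psi$. The
function $w\mapsto\omega_w(\alpha,\beta)$ is a continuous homomorphism on
$\Phi(E)$ vanishing on $[\Phi(E),E]$, and
\begin{equation}\label{eq1}
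\omega_{[g,h]}(\alpha,\beta)=\alpha(g)\beta(h)-\alpha(h)\beta(g),\qquad
\omega_{g^p}(\alpha,\beta)=\binom p2\alpha(g)\beta(g).
\end{equation}
In particular $\omega_w$ is a bilinear form on $H^1(E)$.

\begin{lem}\label{lem1}
Let $N$ be a normal subgroup of $E$, and put $U=E/N$ and $N_0=N^p[N,E]$. Then
$H^1(U)$ is the annihilator of $N$ in $H^1(E)$. There is a perfect pairing
between $H^2(U)$ and $(N\cap\Phi(E))/N_0$ such that
$$\langle\alpha\cup\beta,w\rangle=\omega_w(\alpha,\beta)\qquad
\text{for all }\alpha,\beta\in H^1(U).$$
\end{lem}

\begin{proof}
Since $H^2(E)=0$, the transgression identifies $H^2(U)$ with the cokernel of
$H^1(E)\to H^1(N)^E$. This cokernel is dual to the kernel of
$N/N_0\to E/\Phi(E)$. If $\alpha,\beta\in H^1(U)$, then $\psi(N)$ is central
and $\psi|_N\in H^1(N)^E$. Up to a universal sign, the transgression of
$\psi|_N$ is the pull-back along $(\alpha,\beta)$ of the class of the central
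extension $\mathbb U_3\to k^2$, which is $\alpha\cup\beta$. We absorb the
sign in the pairing.
\end{proof}

\begin{num}{\bf Relation modules.}\label{relmod}\end{num}
Let $G=F/N$ with $F$ free pro-$p$, and let $\Lambda=k[[G]]$. The {\it
relation module} $M=N/N^p[N,N]$ is a compact left $\Lambda$-module under
conjugation. Let $U=E/N$ be an open subgroup of $G$. The space of
coinvariants $M_U$ is $N/N^p[N,E]$. Since $E$ and $N$ are free, the
Hochschild--Serre spectral sequence gives
\begin{equation}\label{eq2}
H^{3}(U)\cong H^1(U,H^1(N))\cong H_1(U,M)^*.
\end{equation}
Hence $\cd U\le2$ if and only if $H_1(U,M)=0$. If $F$ has finite rank $d$,
the Fox derivatives give an exact sequence (\cite[Chapter V, \S6]{NSW})
\begin{equation}\label{eq3}
0\longrightarrow M\longrightarrow\Lambda^d\longrightarrow\Lambda
\longrightarrow k\longrightarrow0.
\end{equation}

The next criterion is due to Labute and Schmidt for odd $p$ (\cite{La},
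\cite{Sc}); see \cite{LM} for $p=2$ and \cite{Ga} for a uniform treatment. It
is used only for the finitely presented examples.

\begin{lem}\label{lem2}
Let $U$ be a finitely presented pro-$p$ group. Suppose that
$H^1(U)=V_0\op V_1$, where $V_0\cup V_0=0$ and $V_0\cup V_1$ spans $H^2(U)$.
Then $\cd U\le2$.
\end{lem}

\section{Cup products of large rank}

In this section we show that a cup product of large rank forces Koszulity,
and we express this hypothesis in terms of relators. We begin with two lemmas
on algebras; the second should be compared with \cite{MPQT2}.

\begin{lem}\label{lem3}
Let $A=k\op V\op W$ be a graded-commutative algebra with $A^1=V$, $A^2=W$ and
$\dim W\le n$. Suppose that for each $0\ne\varphi\in W^*$ the form
$\varphi(\alpha\beta)$ on $V$ has rank greater than $n^2$. Then
$V=V_0\op V_1$ with $\dim V_0<\infty$, $V_0V_0=0$ and $V_0V_1=W$.
\end{lem}

\begin{proof}
Suppose that $V_0$ is a subspace of dimension $j$ with $V_0V_0=0$ and
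$\dim V_0V\ge j$; to start with, take $V_0=0$. If $V_0V=W$, let $V_1$ be any
complement. Otherwise $j<n$, and there is $0\neq\varphi\in W^*$ vanishing on
$V_0V$. The map $\alpha\mapsto\alpha^2$ is linear: it is zero for odd $p$ and
additive for $p=2$. Hence
$$V'=\{\alpha\in V\mid \alpha V_0=0,\ \alpha^2=0\}$$
is a subspace of codimension at most $(j+1)n\le n^2$. By hypothesis there is
$\alpha\in V'$ with $\varphi(\alpha V)\ne0$. Then $\alpha\notin V_0$, and
$V_0+k\alpha$ has the same properties as $V_0$ with $j+1$ in place of $j$.
The process stops after at most $n$ steps.
\end{proof}

\begin{lem}\label{lem4}
Let $A=k\op V\op W$ be a graded algebra with $A^1=V$, $A^2=W$ and
$\dim W<\infty$. If $V=V_0\op V_1$ with $\dim V_0<\infty$, $V_0V_0=0$ and
$V_0V_1=W$, then $A$ is Koszul.
\end{lem}

\begin{proof}
The algebra $A$ is the directed union of the subalgebras
$k\op(V_0\op V_1')\op W$, where $V_1'\subseteq V_1$ is finite dimensional and
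$V_0V_1'=W$. So we may assume that $\dim V<\infty$. Order a basis of $V$ by
listing a basis of $V_0$ before a basis of $V_1$, and apply \ref{koszul}(b)
to $qA$. Let $(a,b)\in\mathcal S$. Then $v_a\in V_0$, because the monomials
starting in $V_0$ span $W$, and $v_b\in V_1$, because $V_0V_0=0$. Hence there
is no triple $(a,b,c)$ with both $(a,b)$ and $(b,c)$ in $\mathcal S$. It
follows that $(qA)^3=0$, so $qA=A$. The monomials in \ref{koszul}(b) have
length at most two and form a basis. Thus $A$ is Koszul.
\end{proof}

Now let $F\neq1$ be a free pro-$p$ group, let $m\geq1$, and let
$r=(r_1,\dots,r_m)\in\Phi(F)^m$. Let $N$ be the normal subgroup generated by
the $r_i$, and put $G=F/N$. For each open subgroup $E$ of $F$, of index $e$
say, we fix once and for all representatives $t_1,\dots,t_e$ with
$F=\bigsqcup_jEt_j$, and we put $n=me$. If $N\subseteq E$, then $N$ is
generated as a normal subgroup of $E$ by the $n$ elements $t_jr_it_j^{-1}$.
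For $\lambda=(\lambda_{ij})\in k^{n}$ set
$$r^\lambda=\prod_{i,j}\,(t_jr_it_j^{-1})^{\lambda_{ij}},$$
where the factors are taken in a fixed order and the exponents are
represented in $\{0,\dots,p-1\}$.

\begin{defn}\label{def1}
Let $E$ be an open subgroup of $F$ containing $N$. We say that $r$ is {\it
nondegenerate at $E$} if, for every $\lambda\ne0$ with
$r^\lambda\in\Phi(E)$, the form $\omega_{r^\lambda}$ on $H^1(E)$ has rank
greater than $n^2+2n$.
\end{defn}

\begin{prop}\label{prop1}
Suppose that $r$ is nondegenerate at $E$, and let $U=E/N$.
\begin{itemize}
\item[(i)] The map $\lambda\mapsto r^\lambda$ induces an isomorphism
$k^n\to M_U$.
\item[(ii)] $H^1(U)=V_0\op V_1$, where $\dim V_0<\infty$, $V_0\cup V_0=0$ and
$V_0\cup V_1$ spans $H^2(U)$.
\item[(iii)] If $\cd U\le2$, then $H^*(U)$ is Koszul.
\end{itemize}
\end{prop}

\begin{proof}
Put $N_0=N^p[N,E]$. The map $k^n\to N/N_0=M_U$ is linear and surjective.
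Since $N_0\subseteq\Phi(E)$, the inverse image of $(N\cap\Phi(E))/N_0$ is
$L=\{\lambda\mid r^\lambda\in\Phi(E)\}$, and $L$ contains the kernel.

The subspace $H^1(U)$ of $H^1(E)$ is defined by $n$ linear conditions. So for
$0\ne\lambda\in L$ the restriction of $\omega_{r^\lambda}$ to $H^1(U)$ has
rank greater than $n^2$. By Lemma \ref{lem1}, $r^\lambda$ pairs nontrivially
with some cup product, and hence $r^\lambda\notin N_0$. This proves (i). It
also identifies $L$ with $H^2(U)^*$, and shows that $k\op H^1(U)\op H^2(U)$
satisfies the hypothesis of Lemma \ref{lem3}. So (ii) holds, and (iii)
follows from Lemma \ref{lem4}.
\end{proof}

Nondegeneracy at subgroups also controls the whole group.

\begin{prop}\label{prop2}
Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $r$ is nondegenerate at every proper open subgroup of $F$
containing $N$.
\item[(b)] $F$ has finite rank, and $r$ is nondegenerate at some open
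subgroup containing $N$.
\end{itemize}
Then $M$ is a free $\Lambda$-module on the classes of $r_1,\dots,r_m$, and
$\cd G\le2$. Moreover $H^1(G)=H^1(F)$, and there is an isomorphism
$H^2(G)\cong k^m$ under which
$$\alpha\cup\beta=\bigl(\omega_{r_1}(\alpha,\beta),\dots,
\omega_{r_m}(\alpha,\beta)\bigr).$$
\end{prop}

\begin{proof}
Let $\pi:\Lambda^m\to M$ be the surjection given by the $r_i$. If $r$ is
nondegenerate at $E$ and $U=E/N$, then Proposition \ref{prop1}(i) says that
$\pi_U:(\Lambda^m)_U\to M_U$ is an isomorphism.

In case (a), $\ker\pi$ therefore has zero image in
$(\Lambda^m)_U=k[G/U]^m$ for every proper open normal subgroup $U$. Since
$N\subseteq\Phi(F)$, the group $G$ is nontrivial, and $\Lambda^m$ is the
inverse limit of these quotients. Hence $\ker\pi=0$.

In case (b), the corresponding subgroup $U$ is finitely presented. By
Proposition \ref{prop1}(ii) and Lemma \ref{lem2}, $\cd U\le2$. So
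$H_1(U,M)=0$ by (\ref{eq2}), and $(\ker\pi)_U$ embeds in $\ker\pi_U=0$. The
topological Nakayama lemma gives $\ker\pi=0$.

Thus $M$ is free in both cases, and $\cd G\le2$ by (\ref{eq2}). The classes
of the $r_i$ form a basis of $M_G=N/N^p[N,F]$. Since $N\subseteq\Phi(F)$, the
last assertion follows from Lemma \ref{lem1}.
\end{proof}

\section{Generic relators}

We now show that nondegeneracy at proper subgroups can be achieved by
changing only the higher terms of the relators.

Let $F$ be the free pro-$p$ group on a finite or countable set $X$. Fix
$\rho_1,\dots,\rho_m\in\Phi(F)$ and an integer $s$ with $3\le s\le p+1$. Let
$\mu$ be the normalized Haar measure on $\gamma_s(F)^m$. For
$\delta=(\delta_1,\dots,\delta_m)\in\gamma_s(F)^m$ we consider the relators
$$r_i=\rho_i\delta_i\qquad(1\le i\le m).$$
We call $\delta$ {\it bad at} an open subgroup $E$ if $E$ contains the normal
subgroup $N$ generated by the $r_i$, and $r$ is not nondegenerate at $E$.

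\begin{lem}\label{lem5}
Let $E$ be an open subgroup of $F$ of index $e$, and let $C$ be the largest
normal subgroup of $F$ contained in $E$. Then $F$ has a basis $Y$ such that
at most $e$ elements of $Y$ lie outside $C$.
\end{lem}

\begin{proof}
The group $F/C$ is a $p$-subgroup of the symmetric group of degree $e$, so
its order is at most $p^e$. Hence it is generated by the image of a subset
$X_0\subseteq X$ with at most $e$ elements. For $x\in X\setminus X_0$ choose
a word $w_x$ in $X_0$ with $xw_x^{-1}\in C$, taking $w_x=1$ if $x\in C$. The
endomorphism of $F$ which fixes $X_0$ and sends $x$ to $xw_x^{-1}$ has the
inverse $x\mapsto xw_x$. Let $Y$ be the image of $X$ under it.
\end{proof}

The following estimate is the main step. The hypothesis $e>1$ is essential.

\begin{prop}\label{prop3}
Let $E$ be an open subgroup of $F$ of index $e>1$. Put $n=me$ and
$\tau=n^2+2n$. If $q$ is a positive integer with $2q+e\le|X|$, then
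$$\mu\{\delta\mid\delta\text{ is bad at }E\}\le p^{\,n+2q\tau-q^2}.$$
\end{prop}

\begin{proof}
Let $C$ and $Y$ be as in Lemma \ref{lem5}. Note that $N\subseteq E$ if and
only if all $r_i$ lie in $C$. Fix $0\ne\lambda\in k^n$, and let $\mathcal B$
be the closed set of those $\delta$ for which
\begin{equation}\label{eq4}
r_1,\dots,r_m\in C,\qquad r^\lambda\in\Phi(E)
\end{equation}
and $\rk\omega_{r^\lambda}\le\tau$. There are fewer than $p^n$ choices of
$\lambda$, so it is enough to prove that
$\mu(\mathcal B)\le p^{2q\tau-q^2}$. Choose $(i,j)$ with $\lambda_{ij}\ne0$.

\smallskip
{\it Step 1. A family of translations.}
The group $F$ acts transitively from the right on the set $\Omega$ of cosets
$o_h=Et_h$, $1\le h\le e$, and the kernel of the action is $C$. As $e>1$,
some $y\in Y$ moves $o_j$. The $y$-orbit of $o_j$ then has at least $p$
elements. Put $l=s-2\le p-1$. It follows that
\begin{equation}\label{eq5}
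o_j,\ o_jy,\ \dots,\ o_jy^l\quad\text{are distinct.}
\end{equation}
Choose $2q$ distinct elements $a_1,\dots,a_q,b_1,\dots,b_q$ of $Y\cap C$, and
put
$$b_v'=[y,[y,\dots,[y,b_v]\dots]]\in C\cap\gamma_{s-1}(F),$$
where $y$ occurs $l$ times. For a $q\times q$ matrix
$\varepsilon=(\varepsilon_{uv})$ over $k$ let
$$c_\varepsilon=\prod_{u,v}[a_u,b'_v]^{\varepsilon_{uv}}
\in\gamma_s(F)\cap[C,C],$$
again with a fixed order and fixed representatives of the exponents. Let
$\delta(\varepsilon)$ be obtained from $\delta$ by replacing $\delta_i$ with
$\delta_ic_\varepsilon$, and let $r(\varepsilon)$ be the corresponding
relators.

All conjugates of $c_\varepsilon$ lie in $[C,C]\subseteq C\cap\Phi(E)$. Hence
$\delta(\varepsilon)$ satisfies (\ref{eq4}) if and only if $\delta$ does.
Assume that this is so. The group $\Phi(E)$ is central in $E$ modulo
$[\Phi(E),E]$, and $\omega$ vanishes on the latter subgroup. Therefore
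\begin{equation}\label{eq6}
\omega_{r(\varepsilon)^\lambda}=\omega_{r^\lambda}
+\sum_{h,u,v}\lambda_{ih}\,\varepsilon_{uv}\,
\omega_{[t_ha_ut_h^{-1},\ t_hb'_vt_h^{-1}]}.
\end{equation}

\smallskip
{\it Step 2. Test characters.}
Let $\theta:\Omega\times Y\to k$ be a function with finite support. It
defines a homomorphism from $F$ to the finite $p$-group
$k^\Omega\rtimes F/C$. In other words, it extends to a continuous function on
$\Omega\times F$ with
$$\theta(o,fg)=\theta(o,f)+\theta(of,g).$$
Let $o_*$ be the coset $E$. Then $\chi_\theta=\theta(o_*,-)|_E$ is a
character of $E$. For $z\in C$ and $f\in F$ we have
$\theta(o,fzf^{-1})=\theta(of,z)$, and $\theta(o,-)$ is additive on $C$. In
particular $\theta(o,[y,z])=\theta(oy,z)-\theta(o,z)$. Consequently
\begin{align*}
\chi_\theta(t_ha_ut_h^{-1})&=\theta(o_h,a_u),\\
\chi_\theta(t_hb'_vt_h^{-1})&=\sum_{\nu=0}^l(-1)^{l-\nu}\binom l\nu\,
\theta(o_hy^\nu,b_v).
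\end{align*}
Let $\alpha_u$ be the character attached to the indicator function of
$(o_j,a_u)$, and $\beta_v$ the one attached to the indicator function of
$(o_jy^l,b_v)$. The formulas above and (\ref{eq5}) give the following values.
\begin{itemize}
\item $\alpha_u(t_ha_{u'}t_h^{-1})$ is $1$ if $(h,u')=(j,u)$, and is $0$
otherwise.
\item $\alpha_u(t_hb'_{v'}t_h^{-1})=0$ for all $h$ and $v'$.
\item $\beta_v(t_jb'_{v'}t_j^{-1})$ is $1$ if $v'=v$, and is $0$ otherwise.
\end{itemize}
By (\ref{eq1}) and (\ref{eq6}) we obtain
\begin{equation}\label{eq7}
\omega_{r(\varepsilon)^\lambda}(\alpha_u,\beta_v)
=\omega_{r^\lambda}(\alpha_u,\beta_v)+\lambda_{ij}\,\varepsilon_{uv}.
\end{equation}

\smallskip
{\it Step 3. Counting.}
Fix $\delta$ satisfying (\ref{eq4}). As $\varepsilon$ varies, the matrix
(\ref{eq7}) runs exactly once through all $q\times q$ matrices. If
$\delta(\varepsilon)\in\mathcal B$, then this matrix has rank at most $\tau$,
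so it is the product of a $q\times\tau$ matrix and a $\tau\times q$ matrix.
Thus $\delta(\varepsilon)\in\mathcal B$ for at most $p^{2q\tau}$ values of
$\varepsilon$. If $\delta$ does not satisfy (\ref{eq4}), there is no such
value. Each translation $\delta\mapsto\delta(\varepsilon)$ preserves $\mu$,
so
$$p^{q^2}\mu(\mathcal B)=\int\#\{\varepsilon\mid\delta(\varepsilon)\in
\mathcal B\}\,d\mu(\delta)\le p^{2q\tau}.\qedhere$$
\end{proof}

\begin{thm}\label{thm1}
\begin{itemize}
\item[(i)] If $X$ is countably infinite, then for almost every $\delta$ the
tuple $r$ is nondegenerate at every proper open subgroup of $F$ containing
$N$.
\item[(ii)] Fix $m$ and $e_0$, and let $|X|=d<\infty$. The probability that
$r$ is nondegenerate at every open subgroup $E\supseteq N$ with
$1<[F:E]\le e_0$ tends to $1$ as $d\to\infty$, uniformly in
$\rho_1,\dots,\rho_m$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $q\to\infty$ in Proposition \ref{prop3}. The set of $\delta$ that are
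bad at a given proper open subgroup has measure zero, and there are only
countably many open subgroups.

(ii) A subgroup of index $e$ is a point stabilizer for an action of $F$ on
$e$ points, so there are at most $(e!)^d$ such subgroups. Take
$q=\lfloor(d-e_0)/2\rfloor$, $n_0=me_0$ and $\tau_0=n_0^2+2n_0$. By
Proposition \ref{prop3} the probability of failure is at most
$$e_0\,(e_0!)^d\,p^{\,n_0+2q\tau_0-q^2}.$$
Its logarithm is $-(\log p)\,d^2/4+O(d)$, so it tends to $0$.
\end{proof}

\section{Cohomology algebras of Bloch--Kato groups}

Let $B=k\op B^1\op B^2$ be a finite dimensional graded-commutative algebra
with $B^2\ne0$. For a vector space $Z$ we denote by $B\op Z$ the algebra in
which $Z$ has degree one and is annihilated by all elements of positive
degree. The algebra $B$ is a retract of $B\op Z$. Since
$q(B\op Z)=qB\op Z$, the algebra $B\op Z$ is quadratic if and only if $B$ is.

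Choose bases $\xi_1,\dots,\xi_b$ of $B^1$ and $\eta_1,\dots,\eta_m$ of $B^2$,
and write $\xi_u\xi_v=\sum_ic^i_{uv}\eta_i$. Then $c^i_{uv}=-c^i_{vu}$, and
$c^i_{uu}=0$ if $p$ is odd. Let $X$ be a set containing $x_1,\dots,x_b$, and
in the free pro-$p$ group $F$ on $X$ put
\begin{equation}\label{eq8}
\rho_i=\prod_{u<v}[x_u,x_v]^{c^i_{uv}}\ \prod_u x_u^{\,p\,c^i_{uu}}
\qquad(1\le i\le m).
\end{equation}
Let $\{x^*\}_{x\in X}$ be the basis of $H^1(F)$ dual to $X$, and let $Z$ be
the span of the $x^*$ with $x\notin\{x_1,\dots,x_b\}$. By (\ref{eq1}),
$\omega_{\rho_i}(x_u^*,x_v^*)=c^i_{uv}$, and $Z$ lies in both radicals of
$\omega_{\rho_i}$. Moreover
\begin{equation}\label{eq9}
\omega_{\rho_i\delta_i}=\omega_{\rho_i}\quad\text{on }H^1(F)
\qquad\text{for all }\delta_i\in\gamma_3(F),
\end{equation}
because $\gamma_3(F)\subseteq[\Phi(F),F]$.

\begin{thm}[Realization]\label{thm2}
Let $X$ be countably infinite and $3\le s\le p+1$. For almost every
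$\delta\in\gamma_s(F)^m$, the pro-$p$ group
$$G=\langle X\mid\rho_1\delta_1,\dots,\rho_m\delta_m\rangle$$
has the following properties.
\begin{itemize}
\item[(i)] $\cd G=2$ and $H^*(G)\cong B\op Z$.
\item[(ii)] Every proper closed subgroup of $G$ has Koszul cohomology.
\item[(iii)] $G$ is a Bloch--Kato group if and only if $B$ is quadratic.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{thm1}(i) we may assume that $r$ is nondegenerate at every
proper open subgroup containing $N$. Then (i) follows from Proposition
\ref{prop2}(a) and (\ref{eq9}).

Let $U$ be a proper open subgroup of $G$. Then $\cd U\le\cd G=2$, so $H^*(U)$
is Koszul by Proposition \ref{prop1}(iii). A proper closed subgroup $D$ is
the intersection of the proper open subgroups $U$ containing it, and these
form a directed family. Hence $H^*(D)=\varinjlim H^*(U)$ is Koszul. This
proves (ii).

Koszul algebras are quadratic, so (iii) follows from (i) and (ii).
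\end{proof}

If $B^2=0$, the Realization Theorem of the Introduction holds with $G$ free.
So that theorem is proved in all cases.

We may take $s=p+1$ in Theorem \ref{thm2}. Then $G$ and
$\langle X\mid\rho_1,\dots,\rho_m\rangle$ have the same maximal quotient of
nilpotency class at most $p$.

Here is the finitely presented version.

\begin{thm}\label{thm3}
Let $e_0\ge p$ and $3\le s\le p+1$. If $X$ is finite and sufficiently large,
then there is $\delta\in\gamma_s(F)^m$ such that
$G=\langle X\mid\rho_1\delta_1,\dots,\rho_m\delta_m\rangle$ has the following
properties.
\begin{itemize}
\item[(i)] The relation module is free on the given relators, $\cd G=2$, and
$H^*(G)\cong B\op Z$.
\item[(ii)] Every proper open subgroup of index at most $e_0$ has Koszul
cohomology.
\end{itemize}
\end{thm}

\begin{proof}
Choose $\delta$ by Theorem \ref{thm1}(ii). Since $N\subseteq\Phi(F)$, every
subgroup of index $p$ in $F$ contains $N$, so $r$ is nondegenerate at such a
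subgroup. Proposition \ref{prop2}(b) and (\ref{eq9}) give (i), and
Proposition \ref{prop1}(iii) gives (ii).
\end{proof}

\section{Failure of the Koszul property}

It remains to supply quadratic algebras $B$ with $B^3=0$ that are not Koszul.
Quadratic algebras for which Koszulity fails arbitrarily late have been known
since the work of Roos \cite{Ro}. We verify the family we need directly.

\begin{exa}\label{exa1}
Let $c\ge2$ and $h\ge0$. Let $A$ be the algebra with the $d=c+2+h$ generators
$x,z,y_1,\dots,y_c,u_1,\dots,u_h$ of degree one and the $m=c+2$ relations
$$xz-zx,\qquad (xy_j-y_jx)-(zy_{j+1}-y_{j+1}z)\quad(0\le j\le c),$$
where $y_0=y_{c+1}=0$. The relations are linearly independent and are
combinations of commutators. Hence $A^!$ is a quotient of an exterior
algebra. Let $B_c$ denote $A^!$ in the case $h=0$. In general
$A^!=B_c\op Z$ with $\dim Z=h$.
\end{exa}

\begin{lem}\label{lem6}
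The quadratic algebra $B_c$ vanishes in degrees at least three. For every
vector space $Z$, the algebra $B_c\op Z$ is $(c+1)$-Koszul but not
$(c+2)$-Koszul.
\end{lem}

\begin{proof}
Let $S=k[x,z]$, regarded as the enveloping algebra of an abelian Lie algebra.
Let $W$ be the graded $S$-module with generators $y_1,\dots,y_c$,
$u_1,\dots,u_h$ in degree one and relations $xy_j-zy_{j+1}$, $0\le j\le c$.
Then $S$ acts on the tensor algebra $T(W)$, with $x$ and $z$ acting by
derivations. There is an obvious homomorphism from $A$ to the smash product
$T(W)\#S$. It has an inverse, since the commutator action of $x$ and $z$ on
$A$ gives an $S$-linear map $W\to A$. Thus $A\cong T(W)\otimes S$ as graded
vector spaces.

A linear combination $\sum_jf_j(xy_j-zy_{j+1})$ with $f_j\in S$ vanishes in
the free module if and only if $xf_j=zf_{j-1}$ for $1\le j\le c$. This means
that $f_j=x^{c-j}z^jf$ for some $f\in S$. So the syzygies of the relations of
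$W$ form a free module on one generator, of degree $c+2$. For the Hilbert
series we get
$$h_W(t)=\frac{(c+h)t-(c+1)t^2+t^{c+2}}{(1-t)^2},$$
$$\frac1{h_A(t)}=(1-t)^2\bigl(1-h_W(t)\bigr)=1-dt+mt^2-t^{c+2}.$$
The presentation of $A$ gives an exact sequence
$$0\longrightarrow Q\longrightarrow A(-2)^m\longrightarrow A(-1)^d
\longrightarrow A\longrightarrow k\longrightarrow0,$$
and hence $h_Q(t)=(1-dt+mt^2)h_A(t)-1=t^{c+2}h_A(t)$. The lowest degree of
$Q$ is therefore $c+2$. It follows that $\Tor^A_{i,j}(k,k)=0$ for $i\ge3$ and
$j\le c+1$, while $\Tor^A_{3,c+2}(k,k)\ne0$.

Since $c\ge2$, we have $\Tor^A_{3,3}(k,k)=0$, and $A$ is $(c+1)$-Koszul but
not $(c+2)$-Koszul. By \ref{koszul}(a) the lemma holds when $Z$ is finite
dimensional. In general $B_c\op Z$ is a directed union of such algebras and
has $B_c$ as a retract.
\end{proof}

\begin{thm}[Failure of Koszulity]\label{thm4}
For every prime $p$ and every $n\ge3$ there is a Bloch--Kato pro-$p$ group
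$G$, with countably many generators and $n+1$ relators, such that
\begin{itemize}
\item[(i)] $\cd G=2$;
\item[(ii)] $H^*(G)$ is $n$-Koszul but not $(n+1)$-Koszul;
\item[(iii)] every proper closed subgroup of $G$ has Koszul cohomology.
\end{itemize}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm2} to $B=B_{n-1}$, for which $\dim B^2=n+1$, and use
Lemma \ref{lem6}.
\end{proof}

For instance, when $n=3$ we may take
$$G=\bigl\langle x,z,y_1,y_2,u_1,u_2,\dots\ \bigm|\ [x,z]\delta_1,\
[z,y_1]\delta_2,\ [x,y_1][y_2,z]\delta_3,\ [x,y_2]\delta_4\bigr\rangle$$
for almost every $\delta\in\gamma_3(F)^4$.

We turn to the graded group algebra. For a finitely generated pro-$p$ group
$G$, let $J$ be the augmentation ideal of $\Lambda=k[[G]]$, and put
$\gr\Lambda=\bigoplus_iJ^i/J^{i+1}$.

\begin{prop}\label{prop4}
Let $G=\langle x_1,\dots,x_d\mid r_1,\dots,r_m\rangle$ with
$r_i\in\Phi(F)$. Suppose that the relation module is free on the $r_i$ and
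that $H^*(G)$ is quadratic. If $\gr\Lambda$ is quadratic, then $H^*(G)$ is
Koszul.
\end{prop}

\begin{proof}
Put $\zeta_u=x_u-1$. In $k[[F]]$ we have
$$r_i-1\equiv\sum_{u,v}\omega_{r_i}(x_u^*,x_v^*)\,\zeta_u\zeta_v$$
modulo terms of degree at least three. Let $R$ be the span of these quadratic
expressions. By Lemma \ref{lem1}, $R$ is the image of the dual of the cup
product. Since the cup product is surjective, $\dim R=m$. The algebra
$A=k\langle\zeta_1,\dots,\zeta_d\rangle/(R)$ is the quadratic dual of
$H^*(G)$. The relations of $\gr\Lambda$ in degree two are exactly $R$. So if
$\gr\Lambda$ is quadratic, then $\gr\Lambda=A$.

By (\ref{eq3}) there is an exact sequence
$$0\longrightarrow\Lambda^m\overset\partial\longrightarrow\Lambda^d
\longrightarrow\Lambda\longrightarrow k\longrightarrow0,$$
where $\partial$ is the matrix of Fox derivatives. Give $\Lambda^m$,
$\Lambda^d$ and $\Lambda$ the $J$-adic filtrations, shifted by $2$, $1$ and
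$0$ respectively. The associated graded complex is
$$A(-2)^m\overset{\bar\partial}\longrightarrow A(-1)^d\longrightarrow A
\longrightarrow k\longrightarrow0.$$
This is the exact sequence given by the presentation of $A$.

Suppose that $\bar w\ne0$ is a homogeneous element of $\ker\bar\partial$, of
degree $j$. Lift it to $w\in\Lambda^m$. Then $\partial w$ is a cycle of
filtration greater than $j$. If it is nonzero, its initial form lies in the
image of $\bar\partial$. So we can raise the filtration of $\partial w$ by
changing $w$ by an element of the same filtration as $\partial w$. Repeating
this and using completeness, we obtain an element of $\ker\partial$ with
initial form $\bar w$, a contradiction. Hence $\bar\partial$ is injective,
and $k$ has a linear free resolution over $A$. Thus $A$ is Koszul, and so is
$H^*(G)$.
\end{proof}

\begin{thm}\label{thm5}
For every prime $p$ and all integers $n\ge3$ and $e_0\ge p$ there is a
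finitely presented pro-$p$ group $G$ with $\cd G=2$ such that
\begin{itemize}
\item[(i)] $H^*(G)$ is quadratic and $n$-Koszul, but not $(n+1)$-Koszul;
\item[(ii)] every proper open subgroup of index at most $e_0$ has Koszul
cohomology;
\item[(iii)] $\gr k[[G]]$ is not quadratic.
\end{itemize}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm3} to $B=B_{n-1}$. Then (i) follows from Lemma
\ref{lem6}, and (iii) from Proposition \ref{prop4}.
\end{proof}

The number of generators in Theorem \ref{thm5} grows with $e_0$, so the
theorem does not produce a finitely generated Bloch--Kato group.

\begin{rem}\label{rem1}
When $s=3$, almost none of the groups in Theorem \ref{thm2} is of the form
$G_K(p)$ with $K$ containing a primitive $p$-th root of unity. Indeed, let
$a,y,b$ be three elements of $X\setminus\{x_1,\dots,x_b\}$. Let
$\psi:F\to\mathbb U_4$ send them to the three standard generators and send
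the rest of $X$ to $1$. Then $\psi(\rho_i)=1$, and $\psi$ maps $\gamma_3(F)$
onto the centre of $\mathbb U_4$. For pairwise disjoint triples, the values
$\psi(\delta_1)$ are independent and uniformly distributed. So almost surely
$\psi(r_1)\ne1$ for some triple. By \cite{Dw} and Proposition \ref{prop2},
the Massey product $\langle a^*,y^*,b^*\rangle$ is then defined and contains
a nonzero class. Its indeterminacy is zero, because $a^*,b^*\in Z$. On the
other hand, every defined triple Massey product in $H^*(G_K(p))$ contains
zero (\cite{EM}, \cite{MT}). We make no claim about Galois realizability for
the other values of $s$.
\end{rem}

\end{document}
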